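\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fc}{\mathfrak c}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Der}{Der}

\title[Primitive Lie algebras and the Tits map]{Primitive Lie algebras of rational vector fields\\ and the Tits map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

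\begin{abstract}
Casale, Loray, Pereira and Touzet proved that a finite-dimensional primitive Lie algebra of rational vector fields, on a projective manifold of dimension at least two, is a rational pull-back from an algebraic homogeneous space. We give a short proof by exhibiting the map: it sends a point to its isotropy subalgebra, viewed as a point of a Grassmannian.
\end{abstract}

\maketitle

\section{Introduction}

A point of a homogeneous space $G/H$ can often be recovered, up to finite ambiguity, from the infinitesimal generators of the action that vanish at it. These generators are found by solving linear equations. The same equations make sense for any finite-dimensional Lie algebra of rational vector fields, and their space of solutions depends rationally on the point, even when the flows are transcendental.

We use this observation to reprove the two main results of Casale, Loray, Pereira and Touzet \cite{CLPT}. They concern complete and primitive Lie algebras respectively, and the second extends a result on curves from \cite[proof of Theorem 6.5]{LPT}.

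Throughout, $X$ is a smooth irreducible complex algebraic variety of dimension $n$, for instance a projective manifold, and $\fg$ is a finite-dimensional complex Lie algebra of rational vector fields on $X$.

\subsection{Complete Lie algebras}
Let $U\subset X$ be the Zariski open set of points $p$ at which every element of $\fg$ is regular and the evaluation map $\fg\to T_pX$ is onto. One calls $\fg$ \emph{transitive} when $U$ is not empty. The kernel $\fh_p$ of the evaluation at $p\in U$ is the \emph{isotropy subalgebra} at $p$. We fix one of these subalgebras and call it $\fh$. The choice does not matter, since by Lemma \ref{L:orbit} any two differ by an automorphism of $\fg$.

We write $N_\fg(\fh)$ for the normalizer of $\fh$ in $\fg$, and $\ad v$ for the endomorphism $[v,\cdot]$ of $\fg$. The Lie algebra $\fg$ is \emph{complete} when $\ad:\fg\to\Der(\fg)$ is bijective. The \emph{fundamental vector fields} on a homogeneous space $G/H$ are the fields
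\[
   \xi_A(y)=\frac{d}{dt}\Big|_{t=0}\exp(tA)\cdot y,\qquad A\in\mathrm{Lie}(G).
\]

\begin{thm}[{\cite[Theorem 1.1]{CLPT}}]\label{THM:A}
Assume that $\fg$ is transitive and complete, and that $N_\fg(\fh)=\fh$. Then there are a linear algebraic group $G$, an algebraic subgroup $H$, and a dominant, generically finite rational map $\varphi:X\dashrightarrow G/H$ such that
\[
   \fg=\{\varphi^*\xi_A \mid A\in \mathrm{Lie}(G)\}.
\]
\end{thm}

\subsection{Primitive Lie algebras}
A transitive $\fg$ is \emph{primitive} when $\fh$ is a maximal proper subalgebra of $\fg$. Under this hypothesis completeness is not needed.

\begin{thm}[{\cite[Theorem 1.2 and Remark 1.3]{CLPT}}]\label{THM:B}
Assume that $\fg$ is transitive and primitive, and that $\dim\fg\ge 2$, which is automatic if $\dim X\ge2$. Then the conclusion of Theorem \ref{THM:A} holds.
\end{thm}

\begin{remark}
In both theorems the proof is explicit. The group $G$ is the adjoint group of $\fg$, the space $G/H$ is the orbit of $\fh$ in a Grassmannian, and $\varphi(p)=\fh_p$. This map is regular and \'etale on all of $U$.
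\end{remark}

\subsection{Earlier work}
The proof in \cite{CLPT} is the only previous one known to us. It deduces Theorem \ref{THM:A} from a theorem of Bl\'azquez-Sanz and Casale \cite[Theorem 5.12]{BC}, which rests on prolongation to a variety of frames and on the differential Galois theory of parallelisms. The hypotheses of that theorem are checked through a study of centralizers of transitive Lie algebras of formal vector fields. Theorem \ref{THM:B} then requires Morozov's classification of primitive pairs, a second construction of $\varphi$ for the pairs of affine type, and Chevalley's results on algebraic Lie algebras. The Galois-theoretic approach has recently been extended to $\mathcal D$-groupoids in \cite{ABC}.

Of these ingredients we keep only Chevalley's results. The geometric part of the proof reduces to formula \eqref{E:flow}, and the algebraic part to identity \eqref{E:product}, which comes from Lie's theorem on solvable algebras. One construction covers semisimple algebras, algebras of affine type, and curves.

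The map $p\mapsto\fh_p$ is classical. On a homogeneous space it is the normalizer fibration of Tits \cite{Tits} and Borel--Remmert \cite{BR}, also called the $\fg$-anticanonical fibration; see \cite[Section 1.3]{Brion} for the algebraic setting. It is also a standard tool for homogeneous CR manifolds \cite{AHR}, where the complexified group acts only locally. The choice of $H$ as the stabilizer of $\fh$ appears in \cite[Remark 1.5]{CLPT}. The use of a minimal ideal in Lemma \ref{L:radical} is taken from the classical structure theory of primitive pairs, due to Morozov (see \cite[Section 4]{Draisma}). What we add is the observation that the Tits map solves the problem as soon as $\ad\fg$ is algebraic, together with a direct check of this condition.

\section{Transitive Lie algebras and the Tits map}

In this section $\fg$ is transitive. Let $\Gr$ be the Grassmannian of subspaces of codimension $n$ in $\fg$. Evaluation is a surjective morphism $U\times\fg\to TU$ of algebraic vector bundles. Its kernel is an algebraic subbundle, so the \emph{Tits map}
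\[
   \varphi:U\longrightarrow \Gr,\qquad p\longmapsto \fh_p
\]
is a morphism of algebraic varieties.

\subsection{Variation of the isotropy subalgebra}
Denote by $f_v^t$ the local holomorphic flow of $v\in\fg$ on $U$, and by $\Int(\fg)\subset\Aut(\fg)$ the group generated by the automorphisms $e^{\ad v}$, $v\in\fg$.

\begin{lemma}\label{L:orbit}
Let $p\in U$ and $v\in\fg$. For $t$ in any disc centered at $0$ on which $f_v^t(p)$ is defined, we have
\begin{equation}\label{E:flow}
   \varphi\big(f_v^t(p)\big)=e^{-t\ad v}\cdot\varphi(p).
\end{equation}
Consequently $\varphi(U)$ lies in a single orbit of $\Int(\fg)$, and the only ideal of $\fg$ contained in $\fh$ is zero.
\end{lemma}

\begin{proof}
For $w\in\fg$, put $w_t=e^{-t\ad v}w\in\fg$. The formula for the Lie derivative gives
\[
   \frac{d}{dt}\,(f_v^t)^*w_t=(f_v^t)^*\Big([v,w_t]+\frac{dw_t}{dt}\Big)=0 .
\]
Thus $(f_v^t)^*w_t=w$ near $p$. In particular $w_t$ vanishes at $f_v^t(p)$ exactly when $w$ vanishes at $p$, which is \eqref{E:flow}.

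The map $v\mapsto f_v^1(p)$ is defined near $0\in\fg$. Its differential at $0$ is the surjection $v\mapsto v(p)$, so its image contains a Euclidean neighborhood of $p$. By \eqref{E:flow}, the preimages under $\varphi$ of the orbits of $\Int(\fg)$ are therefore open. They are disjoint and cover $U$, which is connected because $X$ is irreducible. Hence only one of them is nonempty.

An ideal contained in $\fh$ is stable under $\Int(\fg)$, so it is contained in every $\fh_p$. Its elements vanish on all of $U$, and are zero.
\end{proof}

\subsection{A criterion for algebraic normalization}
Let $V$ be a finite-dimensional complex vector space. A Lie subalgebra of $\mathfrak{gl}(V)$ is \emph{algebraic} if it is the Lie algebra of a Zariski closed subgroup of $\GL(V)$.

\begin{prop}\label{P:criterion}
Assume that $N_\fg(\fh)=\fh$ and that $\ad\fg\subset\mathfrak{gl}(\fg)$ is algebraic. Let $G\subset\GL(\fg)$ be the connected algebraic group with Lie algebra $\ad\fg$, and let $H\subset G$ be the stabilizer of $\fh$. Then $\varphi$ is an \'etale morphism from $U$ to $G\cdot\fh\simeq G/H$, and $\varphi^*\xi_{\ad v}=-v$ for all $v\in\fg$. In particular, the conclusion of Theorem \ref{THM:A} holds.
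\end{prop}

\begin{proof}
Being an orbit of a complex algebraic group, $G\cdot\fh$ is a smooth locally closed subvariety of $\Gr$, isomorphic to $G/H$. It contains $\varphi(U)$ by Lemma \ref{L:orbit}, since $G$ contains $\Int(\fg)$. Differentiating \eqref{E:flow} at $t=0$ gives
\begin{equation}\label{E:differential}
   d\varphi_p\big(v(p)\big)=-\xi_{\ad v}\big(\varphi(p)\big),\qquad p\in U,\ v\in\fg .
\end{equation}
The fundamental vector fields span every tangent space of $G/H$, so $d\varphi_p$ is surjective. The right-hand side of \eqref{E:differential} vanishes only if $\ad v$ preserves $\fh_p$. In that case $v\in N_\fg(\fh_p)=\fh_p$, that is, $v(p)=0$. As every tangent vector at $p$ has the form $v(p)$, the map $d\varphi_p$ is also injective.

Thus $\varphi:U\to G/H$ is \'etale, hence dominant and generically finite, and \eqref{E:differential} says that $\varphi^*\xi_{\ad v}=-v$.
\end{proof}

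\begin{remark}
The algebraicity of $\ad\fg$ is necessary. If $\fg$ is the pull-back of the fundamental vector fields of an algebraic homogeneous space, then it is isomorphic to the Lie algebra of an algebraic group, namely the acting group modulo the kernel of the action. The image of the adjoint representation of this group is Zariski closed and has Lie algebra $\ad\fg$.
\end{remark}

\subsection{Proof of Theorem \ref{THM:A}}
The subgroup $\Aut(\fg)$ of $\GL(\fg)$ is Zariski closed, and its Lie algebra is $\Der(\fg)$. By completeness this equals $\ad\fg$, so Proposition \ref{P:criterion} applies. \qed

\section{Primitive Lie algebras}

\subsection{Linear Lie algebras [after Lie and Chevalley]}
Let $\fr$ be the radical of $\fg$, its largest solvable ideal. The quotient $\fg/\fr$ is semisimple, hence equal to its derived algebra, so
\begin{equation}\label{E:sum}
   \fg=[\fg,\fg]+\fr .
\end{equation}
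We use two other textbook facts, in which $V$ is a finite-dimensional complex vector space.

\begin{itemize}
\item[(L)] If $V$ is an irreducible $\fg$-module, then every element of $\fr$ acts on $V$ as a scalar. This is a form of Lie's theorem: $\fr$ has a nonzero common eigenspace in $V$, and this eigenspace is $\fg$-stable \cite[Theorem 9.11 and Lemma 9.13]{FH}.
\item[(C)] The derived algebra of any Lie subalgebra of $\mathfrak{gl}(V)$ is algebraic. So is any Lie subalgebra of $\mathfrak{gl}(V)$ spanned by algebraic subalgebras. Both statements are due to Chevalley \cite[Chapter II, Corollaries 7.9 and 7.7]{Borel}.
\end{itemize}

\subsection{The radical of a primitive Lie algebra}
In view of \eqref{E:sum} and (C), it remains to understand $\ad\fr\subset\mathfrak{gl}(\fg)$. We show that it is closed under composition.

\begin{lemma}\label{L:radical}
If $\fg$ is transitive and primitive, there is a linear form $\lambda$ on $\fr$ such that
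\begin{equation}\label{E:product}
   \ad v\circ\ad w=\lambda(v)\ad w\qquad\text{for all } v,w\in\fr .
\end{equation}
\end{lemma}

\begin{proof}
We may assume $\fr\neq0$. Let $\fm$ be a minimal nonzero ideal of $\fg$ contained in $\fr$. By (L), each $v\in\fr$ acts on $\fm$ as a scalar $\lambda(v)$. The kernel $\fc$ of the representation of $\fg$ on $\fm$ is an ideal. It contains $[\fr,\fg]$, because scalars commute with all endomorphisms of $\fm$. It also contains $\fm$, because $\lambda(m)m=[m,m]=0$ for $m\in\fm$.

By Lemma \ref{L:orbit} we have $\fm\not\subset\fh$, so the maximality of $\fh$ gives $\fg=\fh+\fm$. The subspace $\fc\cap\fh$ is normalized by $\fh$ and commutes with $\fm$. It is therefore an ideal of $\fg$, and is zero by Lemma \ref{L:orbit}. Hence
\[
   [\fr,\fg]\subset\fc=(\fc\cap\fh)+\fm=\fm .
\]
So for $v,w\in\fr$ the endomorphism $\ad w$ takes its values in $\fm$, where $\ad v$ is multiplication by $\lambda(v)$.
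\end{proof}

\subsection{Proof of Theorem \ref{THM:B}}
We check the two hypotheses of Proposition \ref{P:criterion}.

By maximality, $N_\fg(\fh)$ is $\fh$ or $\fg$. In the second case $\fh$ is an ideal, so $\fh=0$ by Lemma \ref{L:orbit}. But zero is not a maximal subalgebra when $\dim\fg\ge2$, since every line is a subalgebra. Thus $N_\fg(\fh)=\fh$.

Next consider the Zariski closed subset
\[
   R=(\id+\ad\fr)\cap\GL(\fg)
\]
of $\GL(\fg)$. By \eqref{E:product}, $\ad\fr$ is closed under composition, and hence so is $R$. If $\id+A\in R$, then $(\id+A)^{-1}$ is a polynomial in $A$, and therefore $(\id+A)^{-1}=\id-A(\id+A)^{-1}$ belongs to $R$. So $R$ is an algebraic group. It is open in the affine space $\id+\ad\fr$, so its Lie algebra is $\ad\fr$. It now follows from \eqref{E:sum} and (C) that
\[
   \ad\fg=[\ad\fg,\ad\fg]+\ad\fr
\]
is algebraic. \qed

\end{document}
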